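# A short variational construction of weak solutions to the pressureless Navier–Stokes system with nonlocal attraction–repulsion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mucha, Szlenk and Zatorska proved the existence of global weak solutions to the pressureless Navier–Stokes system on $\mathbb R^3$ with degenerate viscosity and an attractive–repulsive interaction. We give a short, self-contained proof. Approximate solutions are obtained by repeatedly minimizing one explicit functional. They satisfy the energy, Bresch–Desjardins and Mellet–Vasseur inequalities simultaneously, up to a vanishing error. There is one approximation parameter, and the equations, kernel, domain and initial data are never modified.

## 1. Introduction

Fix $0<\alpha<2$ and consider, on $[0,\infty)\times\mathbb R^3$,

$$
\begin{aligned}
&\partial_t\rho+\operatorname{div}(\rho u)=0,\\
&\partial_t(\rho u)+\operatorname{div}(\rho u\otimes u)-\operatorname{div}(\rho\,\mathbb Du)+\rho\,\nabla K*\rho=0,
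\end{aligned}
\qquad K(x)=\frac1{|x|^\alpha}+\frac{|x|^2}2. \tag{1}
$$

Here $(\nabla u)_{ij}=\partial_ju_i$, and $\mathbb Du$, $\mathbb Au$ are the symmetric and antisymmetric parts of $\nabla u$. The symmetric part of a matrix $Y$ is $Y^s$. Integrals without limits are over $\mathbb R^3$. For a vector or scalar $w$, put

$$F(w)=\tfrac12(1+|w|^2)\ln(1+|w|^2).$$

**Theorem.** *Let $\rho_0\ge0$, $\sqrt{\rho_0}\in H^1(\mathbb R^3)$, $m_0=\rho_0u_0$, and*

$$\int\rho_0F(u_0)+\iint F(x-y)\rho_0(x)\rho_0(y)<\infty .$$

*There exist $\rho\ge0$, $u$ and a matrix field $\mathbb T$ on $[0,\infty)\times\mathbb R^3$ such that, for every $T<\infty$,*

$$\sqrt\rho\in L^\infty(0,T;H^1),\quad \sqrt\rho\,u\in L^\infty(0,T;L^2),\quad \mathbb T\in L^2(0,T;L^2),\quad \rho\nabla K*\rho\in L^\infty(0,T;L^1).$$

*The field $\mathbb T$ represents $\sqrt\rho\,\nabla u$, in the sense that*

$$\sqrt\rho\,\mathbb T=\nabla(\rho u)-2\sqrt\rho\,u\otimes\nabla\sqrt\rho. \tag{2}$$

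*For all scalar $\varphi$ and vector-valued $\psi$ in $C_c^\infty([0,\infty)\times\mathbb R^3)$,*

$$
\begin{aligned}
&\int\rho_0\varphi(0)+\int_0^\infty\!\!\int\big(\rho\,\partial_t\varphi+\rho u\cdot\nabla\varphi\big)=0,\\
&\int m_0\cdot\psi(0)+\int_0^\infty\!\!\int\Big(\rho u\cdot\partial_t\psi+(\rho u\otimes u-\sqrt\rho\,\mathbb T^s):\nabla\psi-\rho(\nabla K*\rho)\cdot\psi\Big)=0 .
\end{aligned}\tag{3}
$$

*Mass is conserved, and the following estimates hold.*

*(i) Energy. With $\mathcal E=\frac12\int\rho|u|^2+\frac12\int\rho\,K*\rho$,*

$$\mathcal E(t)+\int_0^t\!\!\int|\mathbb T^s|^2\le\mathcal E(0)\qquad\text{for every }t\ge0 .$$

*(ii) Bresch–Desjardins.*

$$\sup_{t\le T}\int|\nabla\sqrt\rho|^2+\int_0^T\!\!\int|\mathbb T-\mathbb T^\top|^2\le C(T).$$

*(iii) Mellet–Vasseur.*

$$\sup_{t\le T}\int\rho F(u)+\sup_{t\le T}\iint F(x-y)\rho(t,x)\rho(t,y)\le C(T).$$

This is Theorem 2.3 of Mucha, Szlenk and Zatorska [1], with the same hypotheses. The remaining requirements in their definition of a solution hold because $\sqrt\rho\,\mathbb T^s\in L^2(0,T;L^1)$ and because of (iii). We have corrected two misprints.

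- The formula for the viscous term in [1, Definition 2.1] omits a factor $\frac12$ and a symmetrization. Equations (2)–(3) are the weak form of (1).
- The energy inequality printed in [1] takes separate suprema of the kinetic and potential energies, and omits the factor $\frac12$ in the latter. Read literally with $u_0=0$, it would force the solution to remain at rest, which is impossible for a Gaussian $\rho_0$. Estimate (i) is the integrated form of the energy law in the introduction of [1]. It implies the printed inequality with a factor $4$ on the right.

### Previous results

The a priori estimates (ii) and (iii) originate with Bresch and Desjardins [2] and Mellet and Vasseur [3]. The latter also showed that they give compactness. The main difficulty is to construct approximate solutions that respect all three estimates.

For the barotropic equations this was done by Vasseur and Yu [4] and by Li and Xin [5]. Vasseur and Yu start from a system with drag and capillarity, itself solved through further regularizations, and renormalize the momentum equation. Li and Xin use a parabolic regularization, whose solvability rests on De Giorgi estimates and parabolic $L^p$ theory. Lacroix-Violet and Vasseur [6] avoid estimate (iii) by using renormalized solutions, but still start from the system with drag and capillarity. That construction remains in use in recent work [7]. Variational time-stepping has been used for the weaker notion of energy-variational solutions [8].

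The only proof of the Theorem known to us is that of [1], which follows [4]. It uses a Galerkin approximation, seven regularizing parameters, three truncation parameters, commutator estimates, regularized data, and a truncated kernel on an expanding torus.

### What is new

The new contribution is the construction in Sections 3 and 4, which replaces all of these steps.

Each formal estimate comes from testing (1) with the derivative of a functional. These derivatives are not all admissible in a Galerkin scheme. We instead choose the approximate state by minimization. The Lagrange multiplier rule then makes a positive combination of the three derivatives equal to a smooth test function. An exponential penalty adjusts the coefficients of this combination so that each estimate holds separately.

We use no existence or regularity theorem for any PDE, and no positive lower bound on the density. Beyond elementary inequalities and weak compactness, we need only the theorems of Sobolev, Rellich and Arzelà–Ascoli.

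Several ingredients have antecedents elsewhere. Selecting a state from finitely many moments by minimization resembles Levermore's entropy closure [9]. The update rule is the exponential-weights form of Blackwell approachability [10], with Robbins–Monro step sizes [11]. Comparing a minimizer with transported and smoothed copies of itself is familiar from gradient flows [12, 13]. From [1] we take the use of an $F$-moment of the density and of the positivity of the Riesz kernel. Lemma 2(c) is the compactness argument of [3].

## 2. States

### The function $F$

The gradient and Hessian of $F$ on $\mathbb R^3$ are

$$F'(w)=\big(1+\ln(1+|w|^2)\big)w,\qquad F''(w)=\big(1+\ln(1+|w|^2)\big)I+\frac{2\,w\otimes w}{1+|w|^2}\ge I .$$

Thus $F(w)\ge\frac12|w|^2$, the map $F'$ has a smooth Lipschitz inverse, and $|F'(w)||w|\le4F(w)$. Radial monotonicity and convexity then give, for $\lambda\ge1$,

$$|F'(w)||\tilde w|\le4F(w)+4F(\tilde w),\quad F(\lambda w)\le\lambda^4F(w),\quad F(w+\tilde w)\le8F(w)+8F(\tilde w). \tag{4}$$

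For every matrix $Y$,

$$Y^s:\big(F''(w)Y\big)\ge|Y^s|^2-2|Y^s||Y|\ge-|Y|^2. \tag{5}$$

### The three functionals

Write $L^2_\rho=L^2(\rho\,dx)$. For $\rho\ge0$, we have $\sqrt\rho\in H^1$ if and only if $\rho\in W^{1,1}$ and $\nabla\rho=\rho q$ for some $q\in L^2_\rho$. In that case $\int\rho|q|^2=4\int|\nabla\sqrt\rho|^2$, and Sobolev's inequality gives $\rho\in L^3$ and $\nabla\rho\in L^{3/2}$.

A **state** is a pair $U=(\rho,m)$ with such a density and with $m=\rho u$, for which

$$\mathcal M(U)=\int\rho\,\big(1+F(u)+F(x)\big)<\infty .$$

We set $u=q=0$ where $\rho=0$. To a state we attach $v=u+q$, the force $f=-\nabla K*\rho$, and

$$P(\rho)=\frac12\int\rho\,K*\rho,\qquad \mathcal E(U)=\frac12\int\rho|u|^2+P(\rho),\qquad \mathcal B(U)=\frac12\int\rho|v|^2+P(\rho).$$

To see that $P$ is finite, let $W=|x|^{-\alpha}\in L^{3/2}+L^\infty$. By Young's inequality, the form $Q(g,h)=\int g\,W*h$ converges absolutely on $L^1\cap L^{3/2}$. It is positive semidefinite, because

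$$W(x)=\frac1{\Gamma(\alpha/2)}\int_0^\infty e^{-s|x|^2}s^{\alpha/2-1}\,ds$$

and Gaussians have positive Fourier transforms.

For convex $\Psi$, the function $(\rho,m)\mapsto\rho\Psi(m/\rho)$ is convex. Also, $\rho v=m+\nabla\rho$ is linear in $U$. Hence the states form a convex set, on which $\mathcal E-P$, $\mathcal B-P$ and $\mathcal M$ are convex. Since $q=v-u$,

$$\int|\nabla\sqrt\rho|^2\le\mathcal E(U)+\mathcal B(U). \tag{6}$$

The datum $U_0=(\rho_0,m_0)$ is a state. Indeed, $\int\rho_0(x)F(x-y)\,dx<\infty$ for some $y$, and (4) gives $\int\rho_0F(x)<\infty$.

**Lemma 1 (the force).** *For every state, $K*\rho\in H^1_{\rm loc}$, with gradient $-f$. Moreover:*

*(a) $\int\rho F(f)\le C(1+\mathcal M(U))$, where $C$ depends only on $\alpha$ and an upper bound for $\|\sqrt\rho\|_{H^1}$.*

*(b) $\int f\cdot\nabla\rho\le3\|\rho\|_1^2$.*

*(c) $\|g\,\nabla K*h\|_1\le C\|g\|_*\|h\|_*$, where $\|g\|_*=\|g\|_2+\|(1+|x|)g\|_1$.*

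*Proof.* We have $K\in W^{1,1}_{\rm loc}$ and

$$|\nabla K(x)|\le\kappa(x)+2+|x|,\qquad \kappa(x)=2|x|^{-\alpha-1}\mathbf 1_{\{|x|<1\}}.$$

Since $\alpha<2$, we have $\kappa\in L^1\cap L^s$ for some $s\in(1,3/2)$. The first assertion and (c) follow from Young's inequality.

For (a), apply (4) to

$$|f(x)|\le(\kappa*\rho)(x)+(2+|x|)\|\rho\|_1+\int|y|\rho(y)\,dy .$$

Young's inequality gives $\|\kappa*\rho\|_r\le C\|\rho\|_3$, where $1/r=1/s-2/3$, so $r>3$. As $F(w)\le C(1+|w|^{2r/3})$, Hölder's inequality yields

$$\int\rho F(\kappa*\rho)\le C\big(\|\rho\|_1+\|\rho\|_3\|\kappa*\rho\|_r^{2r/3}\big)\le C .$$

The second term contributes at most $C\mathcal M$. For the third, put $\lambda=1+\|\rho\|_1$. Jensen's inequality and $F(0)=0$ give

$$F\Big(\int|y|\rho\Big)\le\frac1\lambda\int\rho F(\lambda y)\le\lambda^3\mathcal M .$$

In (b), the kernel $W$ contributes $-\sum_jQ(\partial_j\rho,\partial_j\rho)\le0$. The quadratic kernel gives an affine force with divergence $-3\|\rho\|_1$, and so contributes $3\|\rho\|_1^2$. ∎

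### Weighted gradients

Let $H^1_\rho$ be the set of vector fields $w$ for which there are $\xi_k\in C_c^\infty$ such that $\xi_k\to w$ in $L^2_\rho$ and $\nabla\xi_k$ converges in $L^2_\rho$. Call the latter limit $\nabla w$. Passing to the limit in the product rule gives

$$\nabla(\rho w)=\rho\nabla w+\rho\,w\otimes q\quad\text{in distributions}. \tag{7}$$

Thus $\nabla w$ is uniquely determined in $L^2_\rho$, and $H^1_\rho$ is a Hilbert space. By cutting off at infinity, it contains every smooth $\xi$ with $\xi,\nabla\xi\in L^2_\rho$.

If $\Theta$ is smooth and Lipschitz with $\Theta(0)=0$, then $\Theta(w)\in H^1_\rho$, with gradient $\Theta'(w)\nabla w$. This follows by considering $\Theta(\xi_k)$ along a subsequence converging $\rho\,dx$-a.e.

Call a state **regular** if $u\in H^1_\rho$, and then put

$$\mathcal D(U)=\int\rho|\nabla u|^2=\int\rho|\mathbb Du|^2+\int\rho|\mathbb Au|^2 .$$

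**Lemma 2 (compactness).** *Let $U_n$ be states on which $\mathcal E+\mathcal B+\mathcal M$ is bounded. A subsequence converges in distributions to a state. Whenever $U_n\to U$ in distributions, the following hold.*

*(a) $\sqrt{\rho_n}\to\sqrt\rho$ strongly in $L^2$ and weakly in $H^1$; $m_n\rightharpoonup m$ weakly in $L^1$; and $\rho_nf_n\to\rho f$ in $L^1$.*

*(b) $G(U)\le\liminf G(U_n)$ for $G=\mathcal E,\mathcal B,\mathcal M$.*

*(c) If the $U_n$ are regular and $\mathcal D(U_n)$ is bounded, then $\sqrt{\rho_n}\,u_n\to\sqrt\rho\,u$ in $L^2$.*

*Proof.* It suffices to argue along subsequences. By (6), Rellich's theorem and the bound on $\int(1+|x|^2)\rho_n$, we may assume that $\sqrt{\rho_n}\to\sqrt\rho$ weakly in $H^1$, strongly in $L^2$, and a.e. We may also assume that $\sqrt{\rho_n}u_n\rightharpoonup\Lambda$ in $L^2$. Define $m=\rho u=\sqrt\rho\,\Lambda$.

Then $\rho_nu_n\rightharpoonup\rho u$ and $\rho_nv_n\rightharpoonup\rho v$ weakly in $L^1$. The $L^3$ and moment bounds give $\|\rho_n-\rho\|_*\to0$. With Lemma 1(c), this proves (a).

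Let $\Psi=F$ or $\Psi=\frac12|\cdot|^2$, and let $w=u\mathbf 1_{\{|u|\le\ell\}}$. By convexity,

$$\int\rho_n\Psi(u_n)\ge\int\rho_n\big(\Psi(w)+\Psi'(w)\cdot(u_n-w)\big)\longrightarrow\int_{\{|u|\le\ell\}}\rho\Psi(u).$$

Now let $\ell\to\infty$. The same argument applies to $v$, and Fatou's lemma handles the remaining terms. This proves (b) and shows that $U$ is a state.

For (c), identity (7) bounds $m_n$ in $W^{1,1}$. By Rellich's theorem we may assume that $m_n\to m$ a.e., so $u_n\to u$ a.e. on $\{\rho>0\}$. Let $\pi_\ell$ be the projection onto the closed ball of radius $\ell$. Then

$$\|\sqrt{\rho_n}\,\pi_\ell u_n-\sqrt\rho\,\pi_\ell u\|_2\le\ell\|\sqrt{\rho_n}-\sqrt\rho\|_2+\|\sqrt\rho\,(\pi_\ell u_n-\pi_\ell u)\|_2\to0 .$$

On the other hand, $\int\rho_n|u_n-\pi_\ell u_n|^2\le2\mathcal M(U_n)/\ln(1+\ell^2)$, and likewise for $U$. Let $\ell\to\infty$. ∎

## 3. The formal estimates hold at minimizers

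A **test pair** is $Z=(\zeta,z)$ with $\zeta\in\mathbb R+C_c^\infty(\mathbb R^3)$ and $z\in C_c^\infty(\mathbb R^3;\mathbb R^3)$. Put $\langle U,Z\rangle=\int(\rho\zeta+m\cdot z)$. For a regular state, define

$$N(U,Z)=\int\rho\,\big(u\cdot\nabla\zeta+(u\otimes u-\mathbb Du):\nabla z+f\cdot z\big).$$

System (1) says that $\frac d{dt}\langle U,Z\rangle=N(U,Z)$. The formal a priori estimates bound the time derivatives of $\mathcal E,\mathcal B,\mathcal M$ by

$$
\begin{aligned}
R_{\mathcal E}(U)&=-\int\rho|\mathbb Du|^2,\\
R_{\mathcal B}(U)&=-\int\rho|\mathbb Au|^2+3\|\rho\|_1^2,\\
R_{\mathcal M}(U)&=\int\rho\,\big(|\nabla u|^2+f\cdot F'(u)+u\cdot F'(x)\big).
\end{aligned}
$$

These quantities are finite by (4) and Lemma 1(a). We need the estimates only in the following time-independent form.

**Proposition 3.** *Let $a,b,c>0$, let $Z=(\zeta,z)$ be a test pair, and let $U$ be a state. Put*

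$$\Phi=(a+b)K*\rho+c\,(1+F(x))-\zeta .$$

*Suppose that, with $\Phi$ held fixed, $U$ minimizes*

$$L(\tilde U)=\int\tilde\rho\,\Big(\frac a2|\tilde u|^2+\frac b2|\tilde v|^2+cF(\tilde u)-z\cdot\tilde u+\Phi\Big)$$

*among all states $\tilde U$. Then $U$ is regular, and*

$$N(U,Z)\le aR_{\mathcal E}(U)+bR_{\mathcal B}(U)+cR_{\mathcal M}(U). \tag{8}$$

*Proof.* The case $\rho\equiv0$ is trivial, so assume $\rho\not\equiv0$. We compare $U$ with three families of states.

**Step 1: change the velocity.** Keep $\rho$ and replace $u$ by $u+s\xi$, where $\xi\in C_c^\infty$. Differentiating $L$ at $s=0$ gives

$$z=au+bv+cF'(u)\qquad\text{a.e. on }\{\rho>0\}. \tag{9}$$

**Step 2: mollify.** We show that $u,v\in H^1_\rho$. Let $\eta(x)=c_0e^{-\sqrt{1+|x|^2}}$ have integral one, and let $\eta_\varepsilon=\varepsilon^{-3}\eta(\cdot/\varepsilon)$. Note that $|\nabla\eta_\varepsilon|\le\eta_\varepsilon/\varepsilon$. For $w\in\{u,v\}$, put

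$$\rho_\varepsilon=\eta_\varepsilon*\rho>0,\qquad w_\varepsilon=\frac{\eta_\varepsilon*(\rho w)}{\rho_\varepsilon}.$$

Thus $w_\varepsilon(x)$ is the mean of $w$ under the probability measure $\eta_\varepsilon(x-y)\rho(y)\,dy/\rho_\varepsilon(x)$. Jensen's inequality gives $\int\rho_\varepsilon F(u_\varepsilon)\le\int\rho F(u)$. The variance identity gives

$$\int\rho|w|^2-\int\rho_\varepsilon|w_\varepsilon|^2=\delta_\varepsilon(w):=\iint\eta_\varepsilon(x-y)\rho(y)\,|w_\varepsilon(x)-w(y)|^2\,dx\,dy .$$

Since $\rho v=m+\nabla\rho$ is linear in $U$, it follows, using also (4), that $\eta_\varepsilon*U$ is a state with velocities $u_\varepsilon$ and $v_\varepsilon$.

When $U$ is replaced by $\eta_\varepsilon*U$, the linear terms of $L$ change by

$$\int\rho\,(\eta_\varepsilon*\Phi-\Phi)-\int m\cdot(\eta_\varepsilon*z-z).$$

The part $(a+b)W*\rho$ of $\Phi$ contributes a nonpositive amount, because $Q(\rho,\rho(\cdot-h))\le Q(\rho,\rho)$ by Cauchy–Schwarz. The rest of $\Phi$, and also $z$, are smooth with second derivatives $O(1+|x|)$. Since $\eta$ is even, Taylor's formula bounds their contribution by $C\varepsilon^2$ for $\varepsilon\le1$. Minimality therefore gives

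$$a\,\delta_\varepsilon(u)+b\,\delta_\varepsilon(v)\le C\varepsilon^2. \tag{10}$$

Now let $\xi_\varepsilon=\eta_\varepsilon*w_\varepsilon$. This convolution converges absolutely at some point, because $\delta_\varepsilon(w)<\infty$. It is then defined and smooth everywhere, because $\eta(x+h)\le e^{|h|}\eta(x)$ and each derivative of $\eta$ is bounded by a multiple of $\eta$. We have

$$
\begin{aligned}
\xi_\varepsilon(y)-w(y)&=\int\big(w_\varepsilon(x)-w(y)\big)\,\eta_\varepsilon(y-x)\,dx,\\
\nabla\xi_\varepsilon(y)&=\int\big(w_\varepsilon(x)-w(y)\big)\otimes\nabla\eta_\varepsilon(y-x)\,dx .
\end{aligned}
$$

By Cauchy–Schwarz and (10),

$$\int\rho|\xi_\varepsilon-w|^2+\varepsilon^2\int\rho|\nabla\xi_\varepsilon|^2\le2\delta_\varepsilon(w)\le C\varepsilon^2 .$$

So $\xi_\varepsilon$ is bounded in the Hilbert space $H^1_\rho$ and tends to $w$ in $L^2_\rho$. Hence $u,v\in H^1_\rho$.

We record two consequences. Applying (7) to $q=v-u$ gives $\rho\nabla q=\nabla^2\rho-\rho\,q\otimes q$. This matrix is symmetric, so

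$$\mathbb Av=\mathbb Au. \tag{11}$$

Also, (9) shows that $F'(u)\in H^1_\rho$. The chain rule for $\Theta=(F')^{-1}$ identifies its gradient as $F''(u)\nabla u$. Thus, in $L^2_\rho$,

$$\nabla z=a\nabla u+b\nabla v+cF''(u)\nabla u. \tag{12}$$

**Step 3: transport.** Let $\xi\in C_c^\infty$ and $X_s=\mathrm{id}+s\xi$. For small $|s|$, define a state by

$$\tilde\rho\circ X_s=\rho/\det\nabla X_s,\qquad \tilde u\circ X_s=u .$$

Then

$$\tilde q\circ X_s=(\nabla X_s)^{-\top}\big(q-\nabla\ln\det\nabla X_s\big)=q-s\big((\nabla\xi)^\top q+\nabla\operatorname{div}\xi\big)+O\big(s^2(1+|q|)\big),$$

and

$$L(\tilde U)=\int\rho\,\Big(\frac a2|u|^2+\frac b2|u+\tilde q\circ X_s|^2+cF(u)-(z\circ X_s)\cdot u+\Phi\circ X_s\Big).$$

We may differentiate at $s=0$, since $\Phi\in H^1_{\rm loc}$ and $\rho\in L^2$. Summing over repeated indices, we obtain

$$
\begin{aligned}
\int\rho\,\big((u\otimes\xi):\nabla z-\xi\cdot\nabla\Phi\big)
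&=-b\int\rho\,v_i\,(q_j\partial_i\xi_j+\partial_j\partial_i\xi_j)\\
&=b\int\rho\,\nabla v:(\nabla\xi)^\top .
\end{aligned}\tag{13}
$$

The last equality is (7) for $v$, tested with $(\nabla\xi)^\top$.

The equality between the first and last expressions in (13) extends to $\xi=u$. To see this, take $\xi=\chi(x/r)\xi_k$, where $\xi_k\in C_c^\infty$ tends to $u$ in $H^1_\rho$ and $\chi\in C_c^\infty$ equals one near zero. Let $k\to\infty$ and then $r\to\infty$. Both limits are justified by Lemma 1(a) and (4), which show that $\nabla\Phi$ is locally in $L^2_\rho$ and that $\rho|u||\nabla\Phi|\in L^1$.

**Step 4: add up.** We have $\nabla\Phi=-(a+b)f+cF'(x)-\nabla\zeta$. Hence (13) with $\xi=u$, together with (11), gives

$$\int\rho\,\big(u\cdot\nabla\zeta+(u\otimes u):\nabla z\big)=\int\rho\,\big(b\,\mathbb Dv:\mathbb Du-b|\mathbb Au|^2-(a+b)f\cdot u+c\,u\cdot F'(x)\big).$$

By (12) and (5),

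$$-\int\rho\,\mathbb Du:\nabla z\le\int\rho\,\big(-a|\mathbb Du|^2-b\,\mathbb Dv:\mathbb Du+c|\nabla u|^2\big).$$

By (9) and Lemma 1(b),

$$\int\rho f\cdot z\le\int\rho\,\big((a+b)f\cdot u+c\,f\cdot F'(u)\big)+3b\|\rho\|_1^2 .$$

The sum of these three relations is (8). ∎

## 4. The approximate solutions

Let $Z_1=(1,0)$. Let $Z_2,Z_3,\dots$ be a sequence in $C_c^\infty(\mathbb R^3;\mathbb R\times\mathbb R^3)$ that is dense in this space for the $W^{1,\infty}$ norm. Fix $n\ge1$, put $d=2n+3$, and let $(G_i,R_i)$, $1\le i\le d$, be the pairs

$$(\mathcal E,R_{\mathcal E}),\qquad(\mathcal B,R_{\mathcal B}),\qquad(\mathcal M,R_{\mathcal M}),\qquad\pm\big(\langle\cdot,Z_j\rangle,\,N(\cdot,Z_j)\big)\quad(1\le j\le n).$$

In this way the equations and the estimates all take the form $\frac d{dt}G_i\le R_i$. Write $G=(G_i)$ and $R=(R_i)$.

**Proposition 4.** *There is a piecewise constant curve of regular states $U_n(t)$, $t\ge0$, such that for all $i$ and $t$,*

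$$G_i(U_n(t))\le G_i(U_0)+\int_0^tR_i(U_n(s))\,ds+\varepsilon_n,\qquad\varepsilon_n=\frac{3+\ln(2n+3)}n. \tag{14}$$

*Moreover, with $C(T)$ independent of $n$,*

$$\sup_{t\le T}\,(\mathcal E+\mathcal B+\mathcal M)(U_n(t))+\int_0^T\mathcal D(U_n(t))\,dt\le C(T). \tag{15}$$

*Proof.* **Step 1: minimization.** For $\beta\in\mathbb R^d$, consider

$$J(U,\beta)=\sum_{i=1}^d\exp\big(n(G_i(U)-\beta_i)\big).$$

The functionals $\mathcal E,\mathcal B,\mathcal M$ are bounded along a minimizing sequence. By Lemma 2(a) and (b), $J(\cdot,\beta)$ has a minimizer $U$ among all states. Let $\lambda_i=\exp(n(G_i(U)-\beta_i))>0$. We claim that

$$U\text{ is regular},\qquad\sum_i\lambda_iR_i(U)\ge0. \tag{16}$$

For a state $\tilde U$, let $\hat G_i(\tilde U)$ be $G_i(\tilde U)$ with the term $P(\tilde\rho)$, where present, replaced by $\int\tilde\rho\,K*\rho$. Since $P$ is quadratic and all other terms are convex, as $s\downarrow0$ we have

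$$G_i\big((1-s)U+s\tilde U\big)\le G_i(U)+s\big(\hat G_i(\tilde U)-\hat G_i(U)\big)+O(s^2).$$

Inserting this into $J$ and using minimality gives

$$\sum_i\lambda_i\big(\hat G_i(\tilde U)-\hat G_i(U)\big)\ge0 .$$

The sum $\sum_i\lambda_i\hat G_i$ is exactly the functional $L$ of Proposition 3. Here $a,b,c$ are the weights of $\mathcal E,\mathcal B,\mathcal M$, and $Z=\sum_j(\lambda_j^--\lambda_j^+)Z_j$, where $\lambda_j^\pm$ is the weight of $\pm\langle\cdot,Z_j\rangle$. Proposition 3 therefore gives (16).

**Step 2: iteration.** Start with $t_1=0$ and $\beta^1=G(U_0)$. For $k\ge1$, choose a minimizer $U^k$ of $J(\cdot,\beta^k)$ and set

$$\tau_k=\frac1{nk\,(1+|R(U^k)|)},\qquad t_{k+1}=t_k+\tau_k,\qquad\beta^{k+1}=\beta^k+\tau_kR(U^k).$$

Define $U_n(t)=U^k$ for $t_k\le t<t_{k+1}$, and put $t_\infty=\lim t_k$.

Let $J_k=J(U^k,\beta^k)=\sum_i\lambda_i$, where the $\lambda_i$ are the weights at step $k$. We have $|n\tau_kR_i(U^k)|\le1/k$, and $e^{-x}\le1-x+x^2$ for $|x|\le1$. Hence (16) gives

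$$J_{k+1}\le J(U^k,\beta^{k+1})=\sum_i\lambda_ie^{-n\tau_kR_i(U^k)}\le(1+k^{-2})J_k .$$

Since $J_1\le J(U_0,\beta^1)=d$, it follows that $J_k\le e^2d$ for all $k$. Therefore

$$G_i(U^k)\le\beta_i^k+\frac{2+\ln d}n .$$

Finally, $\beta^k=G(U_0)+\int_0^{t_k}R(U_n(s))\,ds$ and $\tau_k|R(U^k)|\le1/n$. This proves (14) for $t<t_\infty$.

**Step 3: bounds.** Fix $T$ and work on $[0,T]\cap[0,t_\infty)$. The numbers $\varepsilon_n$ are bounded. Since $N(\cdot,Z_1)=0$, inequality (14) bounds the mass. Applied to $\mathcal E$ and $\mathcal B$, it then bounds $\mathcal E$, $\mathcal B$ and $\int\mathcal D\,dt$. By (6), $\|\sqrt{\rho_n}\|_{H^1}\le C(T)$. Now (4) and Lemma 1(a) give

$$|R_{\mathcal M}(U_n)|\le\mathcal D(U_n)+C(T)\big(1+\mathcal M(U_n)\big).$$

Inequality (14) for $\mathcal M$ and Gronwall's lemma bound $\mathcal M$. This proves (15) on the interval considered. On that interval we also get

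$$|N(U_n,Z)|\le C(T)\|Z\|_{W^{1,\infty}}\big(1+\mathcal D(U_n)^{1/2}\big). \tag{17}$$

If $t_\infty$ were finite, these bounds with $T=t_\infty$ would make $1+|R(U_n)|$ integrable on $[0,t_\infty)$. But

$$\int_0^{t_\infty}\big(1+|R(U_n(t))|\big)\,dt=\sum_{k\ge1}\frac1{nk}=\infty .$$

Thus $t_\infty=\infty$. ∎

## 5. Proof of the Theorem

**Convergence at every time.** For $j\le n$, inequality (14) with both signs gives

$$\Big|\langle U_n(t)-U_0,Z_j\rangle-\int_0^tN(U_n(s),Z_j)\,ds\Big|\le\varepsilon_n. \tag{18}$$

For each $j$, the time integrals in (18) are uniformly $\frac12$-Hölder continuous on bounded intervals, by (15) and (17). Since $\varepsilon_n\to0$, Arzelà–Ascoli and a diagonal argument give a subsequence along which $\langle U_n(t),Z_j\rangle$ converges for every $j$ and every $t\ge0$.

The $Z_j$ separate states. By Lemma 2, for every $t$ the states $U_n(t)$ therefore converge in distributions to a state $U(t)=(\rho,\rho u)(t)$, with the convergences listed in Lemma 2(a). The limit is measurable in $t$, being a pointwise weak limit of step functions in the separable space $L^1$. By (18), $U(0)=U_0$ and mass is conserved. Dominated convergence gives, for every $T$,

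$$\sqrt{\rho_n}\to\sqrt\rho\ \text{ in }L^2(0,T;L^2),\qquad\rho_nf_n\to\rho f\ \text{ in }L^1(0,T;L^1).$$

By (15), after a further diagonal extraction,

$$\nabla\sqrt{\rho_n}\rightharpoonup\nabla\sqrt\rho,\qquad\sqrt{\rho_n}\,\nabla u_n\rightharpoonup\mathbb T\qquad\text{in }L^2(0,T;L^2)\text{ for every }T.$$

**Strong convergence of $\sqrt{\rho_n}\,u_n$.** Let $h_n(t)=\|(\sqrt{\rho_n}u_n-\sqrt\rho\,u)(t)\|_2^2$, which is at most $C(T)$ on $[0,T]$. For every $t$ and $\ell$, Lemma 2(c) gives

$$h_n(t)\,\mathbf 1_{\{\mathcal D(U_n(t))\le\ell\}}\to0 .$$

By (15), the set $\{t\le T:\mathcal D(U_n(t))>\ell\}$ has measure at most $C(T)/\ell$. Hence $\limsup_n\int_0^Th_n\le C(T)/\ell$ for every $\ell$, and

$$\sqrt{\rho_n}\,u_n\to\sqrt\rho\,u\quad\text{in }L^2(0,T;L^2).$$

**The equations.** Identity (7) for $u_n$ reads

$$\nabla(\rho_nu_n)=\sqrt{\rho_n}\,\big(\sqrt{\rho_n}\nabla u_n\big)+2\sqrt{\rho_n}\,u_n\otimes\nabla\sqrt{\rho_n}.$$

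Each product on the right has one strongly and one weakly convergent factor in $L^2$. In the limit we obtain (2). The same convergences let us pass to the limit in (18):

$$\langle U(t)-U_0,Z\rangle=\int_0^t\!\!\int\Big(\rho u\cdot\nabla\zeta+(\rho u\otimes u-\sqrt\rho\,\mathbb T^s):\nabla z+\rho f\cdot z\Big).$$

This holds for every $t$ and every $Z=Z_j$, and by density for every $Z=(\zeta,z)\in C_c^\infty$. Take $Z=(\partial_t\varphi(t),\partial_t\psi(t))$, integrate over $t\in(0,\infty)$, and use Fubini's theorem. This gives (3).

**The estimates.** Let $n\to\infty$ in (14) for $\mathcal E$. Lemma 2(b) and weak lower semicontinuity of the $L^2$ norm give (i). In the same way, (15) gives

$$\sup_{t\le T}\,(\mathcal E+\mathcal B+\mathcal M)(U(t))+\int_0^T\!\!\int|\mathbb T|^2\le C(T).$$

With (6) and Lemma 1(c), this yields (ii) and the stated integrability. It also yields (iii), since by (4),

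$$\iint F(x-y)\rho(x)\rho(y)\le16\|\rho\|_1\int\rho F(x).$$

This completes the proof. ∎
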